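\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\Hh{\mathbb H}
\newcommand\cH{\mathcal H}
\newcommand\cC{\mathcal C}
\newcommand\cS{\mathcal S}
\newcommand\cE{\mathcal E}
\newcommand\cD{\mathcal D}
\newcommand\cU{\mathcal U}
\newcommand\cQ{\mathcal Q}
\newcommand\gS{\mathfrak S}
\newcommand\m{\mathsf m}
\newcommand\dG{\mathrm d\Gamma}
\newcommand\alp{\boldsymbol\alpha}
\newcommand\wt{\widetilde}
\newcommand\pscal[1]{\langle #1\rangle}
\newcommand\pair[1]{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\bf The self-consistent polarized vacuum as an exact limit of many-body no-photon QED}
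\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In mean-field theory, the polarization of Dirac's vacuum is described by a self-consistent equation for a projector of infinite rank. Hainzl, Lewin and S\'er\'e solved this equation, which they obtained from Quantum Electrodynamics (QED) by restricting the Hamiltonian to Hartree-Fock states.

We derive the equation, in its reduced form, with no restriction on the states. We consider no-photon QED with $N$ species of fermions, a coupling constant $\alpha/N$ and an ultraviolet cut-off, in a box of size $L$. We let $N$ and $L$ tend to infinity \emph{in any order}. The energy per species, measured from the interacting vacuum, $\Gamma$-converges to the reduced Bogoliubov-Dirac-Fock functional. The exact ground states converge to the self-consistent polarized vacuum, and the Schr\"odinger evolution converges to the self-consistent dynamics. The constant $\alpha$, the cut-off and the external charge are arbitrary.
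\end{abstract}

\section{Introduction}

In units where $\hbar=c=m=1$, a free electron is governed by the Dirac operator
$$D^0=-i\alp\cdot\nabla+\beta$$
on $L^2(\R^3,\C^4)$, where $\alpha_1,\alpha_2,\alpha_3,\beta$ are anticommuting Hermitian matrices of square one. We fix an ultraviolet cut-off $\Lambda>0$ and work in the space $\cH_\Lambda$ of spinors whose Fourier transform is supported in $\{|p|\le\Lambda\}$. In Dirac's vacuum every negative level is occupied, so its density matrix is $P^0=\chi_{(-\infty,0)}(D^0)$.

A nucleus of density $\nu$ displaces the virtual electrons. They acquire a density of charge, which acts back on them. The simplest equation expressing this feedback is
\begin{equation}\label{scf0}
P=\chi_{(-\infty,0)}\Big(D^0+\alpha(\rho_P-\nu)\ast\frac1{|\cdot|}\Big),\qquad \rho_P(x)=\tr_{\C^4}(P-P^0)(x,x).
\end{equation}
This is the \emph{reduced Bogoliubov-Dirac-Fock} (BDF) equation. The full BDF model of Chaix and Iracane \cite{CI} has an exchange term in addition.

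Building on a stability estimate of Bach, Barbaroux, Helffer and Siedentop \cite{BBHS}, Hainzl, Lewin and S\'er\'e \cite{HLS1} gave a meaning to both models and constructed the polarized vacuum in weak external fields. Strong fields were treated in \cite{HLS2}, the time evolution in \cite{HLSp}, atoms and molecules in \cite{HLS3,GLS}, and charge renormalization in \cite{GLS,GLS2,Sok}. All these works start from a mean-field functional, which is the expectation of the QED Hamiltonian in a Hartree-Fock state. The closest result to ours is due to Hainzl, Lewin and Solovej \cite{HLSo}. They put the Hamiltonian in a box, minimize it \emph{among Hartree-Fock states}, and recover the BDF energy in the thermodynamic limit. None of these results tells whether the true ground state of the quantum field resembles a solution of \eqref{scf0}.

Physicists expect \eqref{scf0} to be exact when there are $N\gg1$ species of fermions with coupling constant $e^2=\alpha/N$, see for instance \cite{Cooper}. In a fixed box this is a standard mean-field limit \cite{FSV,LNR}. The difficulty is that the Dirac sea fills the whole space. The usual upper and lower bounds on the ground state energy differ by a quantity of order $L^3$, while the effect of the nucleus is of order $N$. They are conclusive only if $L^3=o(N)$. In a field theory one must take $L\to\infty$ first. One then has to compare two infinite energies, neither of which is known, in the presence of a long-range force. For some other models, the large $N$ regime has been controlled in infinite volume by expansion methods \cite{Kup,KMR}. To our knowledge this has not been done for the polarized vacuum.

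In this paper we prove that the reduced BDF theory is the limit of the many-body theory as $N,L\to\infty$, with no relation between $N$ and $L$. This holds for the ground states (Theorem \ref{thm:gs}), for the whole energy functional (Theorem \ref{thm:gamma}) and for the dynamics (Theorem \ref{thm:dyn}). We use no expansion and no smallness assumption. In particular $\alpha\log\Lambda$ may be large, and the nucleus may be strong enough to charge the vacuum. For a single species, the same estimates yield the Furry picture at weak coupling (Theorem \ref{thm:furry}).

These results have three limitations. The cut-off stays fixed and there are no transverse photons, as in \cite{HLS1}. We obtain no rate of convergence. Finally, the exchange term is of relative order $1/N$ and disappears in the limit, so that we justify the reduced model and not the full one.

Section \ref{sec:model} contains the definitions and the statements. Section \ref{sec:est} gives the estimates which are uniform in the volume. The theorems are proved in Sections \ref{sec:static} and \ref{sec:dyn}.

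\section{Model and main results}\label{sec:model}

Throughout, $\alpha>0$ and $\Lambda>0$ are fixed, and $\nu\in L^1(\R^3)\cap L^2(\R^3)$ is real. Only the Fourier modes $|k|\le2\Lambda$ of $\nu$ matter, so this class also covers point nuclei.

\subsection{The many-body Hamiltonian}

Let $L\ge1$ and $\T_L=\R^3/L\Z^3$. Let $\cH_L\subset L^2(\T_L,\C^4)$ be the finite-dimensional space spanned by the plane waves with momenta $p\in\frac{2\pi}L\Z^3$, $|p|\le\Lambda$. We write $\Pi$ for the projector onto $\cH_L$ or onto $\cH_\Lambda$, and $\delta_x$ for its scalar kernel centered at $x$. Thus $\pscal{\delta_xz,u}=\pscal{z,u(x)}_{\C^4}$ for $z\in\C^4$ and $u$ in the range of $\Pi$.

On the fermionic Fock space over $\cH_L\otimes\C^N$, let $a_j(u)$ annihilate a particle of species $j$ in the state $u\in\cH_L$. Put $\psi_{j,\sigma}(x)=a_j(\delta_xe_\sigma)$, where $(e_\sigma)$ is the canonical basis of $\C^4$. For an operator $X$ on $\cH_L$ and an orthonormal basis $(f_m)$, set
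$$\dG(X)=\frac12\sum_{j=1}^N\sum_{m,n}\pscal{f_m,Xf_n}\,[a_j^*(f_m),a_j(f_n)].$$
The charge density and the total charge are
$$\rho(x)=\frac12\sum_{j,\sigma}[\psi^*_{j,\sigma}(x),\psi_{j,\sigma}(x)],\qquad \cQ=\int_{\T_L}\rho=\dG(1).$$
Since $\rho$ has no Fourier mode beyond $2\Lambda$, we may take as periodic Coulomb kernel
$$W_L(x)=\frac{4\pi}{L^3}\sum_{\substack{k\in\frac{2\pi}L\Z^3\\ 0<|k|\le2\Lambda}}\frac{e^{ik\cdot x}}{|k|^2},\qquad D_L(f,f')=\iint W_L(x-y)f(x)f'(y)\,dx\,dy.$$
In $D_L$, the operator $\rho$ is integrated over $\T_L$. Classical densities, which may be finite real measures, are integrated over $\R^3$. The Hamiltonian with coupling constant $g=e^2>0$ is
\begin{equation}\label{H}
\Hh^\nu=\dG(D^0)-\alpha D_L(\nu,\rho)+\frac g2D_L(\rho,\rho).
\end{equation}
For $N=1$ it is the Hamiltonian of \cite{HLSo}, apart from the additive constant in $W_L$. The nuclear density is $(\alpha/g)\nu$. Our main regime is $g=\alpha/N$, where it equals $N\nu$. Given a chemical potential $\mu$, we write
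$$E_{N,L}(\nu,\mu)=\min\operatorname{spec}(\Hh^\nu-\mu\cQ),\qquad E^0_{N,L}=E_{N,L}(0,0).$$
The number $E^0_{N,L}$ is the energy of the \emph{interacting} vacuum.

A state $\omega$ may be mixed. Its one-body density matrix per species is
$$\gamma_\omega(x,y)_{\sigma\tau}=\frac1N\sum_{j=1}^N\omega\big(\psi^*_{j,\tau}(y)\psi_{j,\sigma}(x)\big).$$

\subsection{The reduced Bogoliubov-Dirac-Fock model}

Let $\cS$ be the set of operators $0\le\gamma\le1$ on $\cH_\Lambda$. It is convex, and it is compact and metrizable for the weak operator topology. Every $\gamma\in\cS$ has a bounded smooth kernel. Along a sequence of states with $L\to\infty$, we write $\gamma_\omega\to\gamma$ when the kernels converge pointwise. Since the Dirac matrices are traceless,
$$\rho_\gamma(x):=\tr_{\C^4}(\gamma-P^0)(x,x)=\tr_{\C^4}(\gamma-\Pi/2)(x,x).$$

Set
$$D(f,f')=4\pi\int_{|k|\le2\Lambda}\frac{\overline{\widehat f(k)}\,\widehat{f'}(k)}{|k|^2}\,dk,\qquad \widehat{V_f}(k)=\frac{4\pi\widehat f(k)}{|k|^2}\,1_{|k|\le2\Lambda}.$$
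Let $\cC$ be the space of real $f\in L^2(\R^3)$ with Fourier support in $\{|k|\le2\Lambda\}$ and $\|f\|_\cC^2:=D(f,f)<\infty$.

We use the generalized trace of \cite{HLS1}. Given a projector $P$, a Hilbert-Schmidt operator $Q$ belongs to $\gS_1^P$ if $PQP$ and $(1-P)Q(1-P)$ are trace class, and $\tr_PQ$ is then the sum of their traces. For $\gamma\in\cS$ with $Q=\gamma-P^0\in\gS_1^{P^0}$, one has $\rho_\gamma\in\cC$, and the reduced BDF energy is
\begin{equation}\label{E}
\cE^{\nu,\mu}(\gamma)=\tr_{P^0}\big((D^0-\mu)Q\big)-\alpha D(\rho_\gamma,\nu)+\frac\alpha2D(\rho_\gamma,\rho_\gamma).
\end{equation}
We put $\cE^{\nu,\mu}=+\infty$ on the rest of $\cS$. Whenever $\rho_\gamma\in\cC$, the mean-field operator is
$$h_\gamma=D^0+\alpha\,\Pi\,(V_{\rho_\gamma}-V_\nu)\,\Pi .$$

Let $|\mu|<1$. It is known \cite{HLS2,GLS}, and it also follows from our proof, that minimizers exist and satisfy
\begin{equation}\label{scf}
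\chi_{(-\infty,\mu)}(h_\gamma)\le\gamma\le\chi_{(-\infty,\mu]}(h_\gamma).
\end{equation}
They all have the same density $\rho_*$ and the same charge $q_*=\tr_{P^0}Q$. If $\mu$ is not an eigenvalue of $h_\gamma$, the minimizer is unique and is a projector. For $\mu=0$ it is the polarized vacuum \eqref{scf0}. Other values of $\mu$ describe atoms and molecules together with their Dirac sea.

\subsection{Stability of the many-body vacuum}

Our starting point is a many-body counterpart of \cite[Theorem 1]{HLS1}, valid at every coupling.

\begin{prop}\label{prop:stab}
For all $N\ge1$, $L\ge1$, $g>0$, $|\mu|\le1$ and every finite real measure $f$,
\begin{equation}\label{stab}
\Hh^0-D_L(f,\rho)-\mu\cQ+\frac1{2g}D_L(f,f)\ \ge\ E^0_{N,L}.
\end{equation}
\end{prop}

We use this only as a tool, and its mechanism is classical. It is an inequality of Gaussian domination type \cite{DLS,KK}. It rests on the positivity of the Euclidean Dirac determinant, exploited by Weingarten \cite{Wein} and by Vafa and Witten \cite{VW}. It also uses the insensitivity of this determinant to a small chemical potential at zero temperature \cite{Cohen}.

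\subsection{Derivation of the self-consistent theory}

In the next three theorems $g=\alpha/N$. The limits are taken along an \emph{arbitrary} sequence $(N,L)$ with $N\to\infty$ and $L\to\infty$.

\begin{thm}[Ground states]\label{thm:gs}
Let $|\mu|<1$. Then
\begin{equation}\label{limE}
\boxed{\ \lim_{N,L\to\infty}\frac{E_{N,L}(\nu,\mu)-E^0_{N,L}}N=\min_\cS\cE^{\nu,\mu}.\ }
\end{equation}
Let $\omega$ be any ground state of $\Hh^\nu-\mu\cQ$. Every subsequence has a further subsequence along which $\gamma_\omega$ converges to a minimizer of $\cE^{\nu,\mu}$, hence to a solution of \eqref{scf}. Moreover, for every $x\in\R^3$,
\begin{equation}\label{limrho}
\omega\Big(\big(N^{-1}\rho(x)-\rho_*(x)\big)^2\Big)\to0,\qquad N^{-1}\omega(\cQ)\to q_* .
\end{equation}
\end{thm}

In particular, one may take the thermodynamic limit first and let $N\to\infty$ afterwards.

\begin{remark}
Put $Z=\int\nu$. By \cite[Theorem 1]{GLS}, $\rho_*$ is integrable and
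$$\int_{\R^3}\rho_*-Z=\frac{q_*-Z}{1+\alpha B_\Lambda(0)},\qquad B_\Lambda(0)=\frac2{3\pi}\log\Lambda+O(1)\quad(\Lambda\to\infty).$$
With \eqref{limrho}, Landau's charge renormalization formula becomes a statement about exact ground states, for any value of $e^2N\log\Lambda$. The theorem also explains the generalized trace of \cite{HLS1}. The number $\tr_{P^0}Q$ is the limit of the conserved charge per species, while $\int\rho_*$ counts only the charge which stays at a finite distance.
\end{remark}

\begin{thm}[Convergence of the energy functional]\label{thm:gamma}
Let $|\mu|<1$ and $\gamma\in\cS$. For all states $\omega$ such that $\gamma_\omega\to\gamma$,
$$\liminf\frac{\omega(\Hh^\nu-\mu\cQ)-E^0_{N,L}}N\ \ge\ \cE^{\nu,\mu}(\gamma).$$
There exist states with $\gamma_\omega\to\gamma$ for which the quotient converges to $\cE^{\nu,\mu}(\gamma)$.
\end{thm}

The Hilbert-Schmidt condition on $\gamma-P^0$, which is part of the definition of the BDF model, is therefore a consequence of a bound on the many-body energy.

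\begin{thm}[Dynamics]\label{thm:dyn}
Let $\nu\in C^1(\R,L^1\cap L^2)$. Consider states $\omega_0$ such that
$$\omega_0(\Hh^0)-E^0_{N,L}=O(N)\qquad\text{and}\qquad\gamma_{\omega_0}\to P_{\rm in},$$
where $P_{\rm in}$ is a projector. Let $\omega_t$ be their evolution under $\Hh^{\nu(t)}$. Then $\gamma_{\omega_t}\to P(t)$ for every $t\in\R$, where $P$ is the unique projector-valued solution in $P^0+C^1(\R,\gS_2)$ of
\begin{equation}\label{td}
i\dot P(t)=\big[D^0+\alpha\,\Pi\,(V_{\rho_{P(t)}}-V_{\nu(t)})\,\Pi\,,\,P(t)\big],\qquad P(0)=P_{\rm in}.
\end{equation}
\end{thm}

By Theorem \ref{thm:gamma}, every projector in $P^0+\gS_2$ is an admissible $P_{\rm in}$. By Theorem \ref{thm:gs}, one may start from the exact interacting vacuum, with $P_{\rm in}=P^0$. Equation \eqref{td} then describes pair creation by the external field, including the back-reaction of the pairs.

Our last statement concerns a single species.

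\begin{thm}[Furry picture]\label{thm:furry}
Let $N=1$ and $|\mu|<1$. Let $g\to0$ and $L\to\infty$ in any way, the external potential being fixed. Let $\omega$ be ground states of $\Hh^\nu-\mu\cQ$. Then every limit point $\gamma$ of $\gamma_\omega$ satisfies \eqref{scf} with $h_\gamma$ replaced by $D^0-\alpha\Pi V_\nu\Pi$.
\end{thm}

\subsection{Idea of the proof}

We never estimate $E^0_{N,L}$. Proposition \ref{prop:stab} bounds the electrostatic potential, as a quadratic form, by the excitation energy $\Hh^0-E^0_{N,L}$, uniformly in $L$. We deduce that creating or removing a localized particle costs a bounded energy, and that the long waves of the potential have little effect on it. The sharp cut-off makes this step non-local, and we close it by an iteration over momentum shells.

Averages over the species commute as $N\to\infty$, so that a sequence of states defines a probability measure on $\cS$. This is a form of the quantum de Finetti theorem \cite{St,LNR}. The key step is to apply Proposition \ref{prop:stab} again, after conditioning on these averages. It shows that \emph{almost every} $\gamma$ has finite Coulomb energy, which rules out any field coming from infinity.

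As in \cite{FSV}, the local stability of a ground state then gives the self-consistent equation for almost every $\gamma$. By convexity, a solution with finite Coulomb energy is a minimizer. We recover the energy by integrating its derivative with respect to the external field, and the functional by Legendre duality. For the dynamics we pass to a Liouville equation, as Ammari and Nier \cite{AN} do for bosons.

\section{Estimates uniform in the volume}\label{sec:est}

\subsection{Proof of Proposition \ref{prop:stab}}

Write $W_L(x-y)=\sum_rv_r(x)v_r(y)$, a finite sum in which each $v_r$ is a real multiple of $\cos(k\cdot x)$ or $\sin(k\cdot x)$ with $k\ne0$. Put $A_r=\Pi v_r\Pi$ and $b_r=g^{-1}\int v_rf$. The left side of \eqref{stab} equals
$$\mathbb S=\dG(D^0-\mu)+\frac g2\sum_r\big(\dG(A_r)-b_r\big)^2 .$$
On $\cH_L$, whose dimension we call $d$, we have $\tr D^0=\tr A_r=0$.

Fix $T>0$ and let $\tau=T/m$. By the Lie product formula, $\tr e^{-T\mathbb S}$ is the limit as $m\to\infty$ of
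$$Z_m(b,\mu)=\tr\Big(e^{-\tau\dG(D^0-\mu)}\prod_re^{-\frac{\tau g}2(\dG(A_r)-b_r)^2}\Big)^m .$$
We have $e^{-\tau gY^2/2}=\mathbb E\,e^{isY}$ for a centered Gaussian $s$ of variance $\tau g$. Taking the trace over the Fock space, we get
$$Z_m(b,\mu)=\mathbb E\Big[e^{-i\sum_{l,r}s_{l,r}b_r}\,z_\mu(s)^N\Big],$$
where the $s_{l,r}$ are independent and
$$z_\mu(s)=e^{-T\mu d/2}\det\big(1+e^{T\mu}M(s)\big),\qquad M(s)=\prod_{l=1}^m\Big(e^{-\tau D^0}\prod_re^{is_{l,r}A_r}\Big).$$

We first locate the spectrum of $M=M(s)$. The unitaries $e^{isA_r}$ commute with $\beta$, so they preserve the form $\pscal{u,\beta u}$. For $|\mu'|<1$ and $u_t=e^{-t(D^0-\mu')}u\neq0$,
$$\frac d{dt}\pscal{u_t,\beta u_t}=-2\|u_t\|^2+2\mu'\pscal{u_t,\beta u_t}<0 .$$
Hence $e^{T\mu'}M$ strictly decreases this form, and has no eigenvalue of modulus one. So $M$ has no eigenvalue in the annulus $e^{-T}<|\lambda|<e^T$. By continuity from $s=0$, there are $d/2$ eigenvalues on each side. Let $\varpi$ be the modulus of the product of the large ones. For $|\mu|\le1$,
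$$|z_\mu|=\varpi\prod_{|\lambda|>1}\big|1+e^{-T\mu}\lambda^{-1}\big|\prod_{|\lambda|<1}\big|1+e^{T\mu}\lambda\big|\le2^d\varpi,\qquad |z_0|\ge(1-e^{-T})^d\varpi>0 .$$

The matrix $S=\alpha_1\alpha_2\alpha_3\beta$ anticommutes with $D^0$ and commutes with every $A_r$. Therefore $SMS^{-1}=(M^*)^{-1}$. Since $\det M=1$, it follows that $z_0=\det(1+M)$ is real. It never vanishes and it is positive at $s=0$, so it is positive for all $s$. Consequently
$$|Z_m(b,\mu)|\le\Big(\frac2{1-e^{-T}}\Big)^{dN}Z_m(0,0).$$
Let $m\to\infty$, apply $-T^{-1}\log$, and let $T\to\infty$. This gives $\min\operatorname{spec}\mathbb S\ge E^0_{N,L}$.\qed

\subsection{The electrostatic potential}

From now on $gN\le\alpha$. Constants never depend on $N$, $L$ or $g$. Define
$$K=g(\Hh^0-E^0_{N,L})\ge0,\qquad \Phi(x)=g\int_{\T_L}W_L(x-y)\rho(y)\,dy,\qquad \Phi(f)=\int\Phi f .$$
Proposition \ref{prop:stab} reads
\begin{equation}\label{GD}
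\Phi(f)+\mu g\cQ\le K+\tfrac12D_L(f,f),\qquad|\mu|\le1 .
\end{equation}
We introduce the energy norm and a related pairing:
$$\|\Psi\|_+^2=\pscal{\Psi,(1+K)\Psi},\qquad \pair{\Psi,\Psi'}=\|\Psi\|_+\|\Psi'\|+\|\Psi\|\,\|\Psi'\|_+ .$$
Rescaling $f$ in \eqref{GD} gives $\pm\Phi(f)\le D_L(f,f)^{1/2}(K/t+t/2)$ for all $t>0$. For two unit vectors, choose $t=\max(\|\Psi\|_+,\|\Psi'\|_+)$. We obtain, for all $\Psi$ and $\Psi'$,
\begin{equation}\label{form}
|\pscal{\Psi,\Phi(f)\Psi'}|\le2D_L(f,f)^{1/2}\,\pair{\Psi,\Psi'} .
\end{equation}
It will be essential that each term on the right contains only one energy norm.

For all $\kappa>0$, we have $L^{-3}\sum_{0<|k|\le\kappa}|k|^{-2}\le C\kappa$. Hence $W_L$ is uniformly bounded, and it converges pointwise as $L\to\infty$. It follows that $D_L(f,f)\to D(f,f)$, and that $W_L*\nu\to V_\nu$ boundedly and pointwise. We also have $\|\delta_x\|\le C$. This gives $\|\rho(x)\|\le CN$, and $\|u\|\le C\|u\|_{L^1}$ on $\cH_L$.

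Fix a radial function $\chi\in C_c^\infty(\{|k|<1\})$ with $0\le\chi\le1$ and $\chi=1$ near $0$. We split
$$\Phi=\Phi^<_\kappa+\Phi^>_\kappa,\qquad \Phi^<_\kappa=\chi(-i\nabla/\kappa)\Phi .$$
Then $\Phi^<_\kappa(x)=\Phi(f)$ for some $f$ with $D_L(f,f)\le C\kappa$. On the other hand,
\begin{equation}\label{near}
\Phi^>_\kappa(x)=g\int_{\R^3}w_\kappa(x-y)\rho(y)\,dy,
\end{equation}
where $w_\kappa$ is the kernel of the multiplier $4\pi(1-\chi(k/\kappa))|k|^{-2}$. By scaling, $\|w_\kappa\|_{L^1}=C\kappa^{-2}$. Thus
\begin{equation}\label{split}
|\pscal{\Psi,\Phi^<_\kappa(x)\Psi'}|\le C\sqrt\kappa\,\pair{\Psi,\Psi'},\qquad \|\Phi^>_\kappa(x)\|\le CgN\kappa^{-2}.
\end{equation}

\subsection{The energy of a local excitation}

For $n\ge1$, let $\kappa_n=2^{-n-2}\Lambda$. Let $\cU_n\subset\cH_L$ consist of the functions with momenta $|p|\le\Lambda-4\kappa_n$.

\begin{lemma}\label{lem:local}
Let $u\in\cU_n$. Then $a_j(u)$ and $a_j^*(u)$ are bounded by $C_n\|u\|_{L^1}$ for the energy norm. For $0<\kappa\le\kappa_n$,
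\begin{equation}\label{comm}
[\Hh^0,a_j^*(u)]=a_j^*(D^0u)+\int_{\T_L}\Phi^>_\kappa(x)\,a_j^*\big(\delta_xu(x)\big)\,dx+R,
\end{equation}
where $|\pscal{\Psi,R\Psi'}|\le C_n(\sqrt\kappa+g)\|u\|_{L^1}\pair{\Psi,\Psi'}$.
\end{lemma}

\begin{proof}
Let $c(u)=a_j(u)+a_j^*(u)$, so that $c(u)^2=\|u\|^2$ and $2a_j^*(u)=c(u)-ic(iu)$. From $[\rho(x),a_j^*(u)]=a_j^*(\delta_xu(x))$ we get
$$i[\Hh^0,c(u)]=c(iD^0u)+\frac12\int_{\T_L}\big\{\Phi(x),c(i\delta_xu(x))\big\}\,dx .$$
Since $W_L$ is bounded, $\|[\Phi(x),c(w)]\|\le Cg\|w\|$. We may therefore move $\Phi(x)$ to the left, with an error of norm at most $Cg\|u\|_{L^1}$.

Choose a smooth symbol $0\le\zeta\le1$, equal to $1$ for $|p|\le\Lambda-3\kappa_n$ and to $0$ for $|p|\ge\Lambda-2\kappa_n$, with $\|\zeta\|_{H^2}\le C4^n$. Let $\zeta_x$ be the kernel of $\zeta(-i\nabla)$ on $\T_L$, centered at $x$. Then
$$\zeta_xz\in\cU_{n+1}\quad(z\in\C^4),\qquad\|\zeta_x\|_{L^1}\le C4^n,\qquad\|\zeta_x\|\le C .$$
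If $v$ has frequencies at most $\kappa_n$, then $\Pi(vu)=\zeta(-i\nabla)(vu)$. We may thus replace $\delta_x$ by $\zeta_x$ in the term which contains $\Phi^<_\kappa$. Hence
\begin{equation}\label{commc}
\begin{aligned}
i[\Hh^0,c(u)]={}&c(iD^0u)+\int\Phi^>_\kappa(x)\,c(i\delta_xu(x))\,dx\\
&+\int\Phi^<_\kappa(x)\,c(i\zeta_xu(x))\,dx+O(g\|u\|_{L^1}).
\end{aligned}
\end{equation}

Set
$$M_n=\sup\big\{\|c(u)\Psi\|_+:\ u\in\cU_n,\ \|u\|_{L^1}\le1,\ \|\Psi\|_+\le1\big\}.$$
This sequence is nondecreasing. For fixed $N,L,g$ it is bounded, because all the spaces have finite dimension. For $u\in\cU_n$ with $\|u\|_{L^1}\le1$, \eqref{split} and \eqref{commc} with $\kappa=\kappa_n$ give
$$|\pscal{\Psi',[\Hh^0,c(u)]\Psi}|\le C4^n\big(\|\Psi'\|_+\|\Psi\|+M_{n+1}\|\Psi'\|\,\|\Psi\|_+\big).$$
We insert this, with $\Psi'=c(u)\Psi$, in the identity
$$\|c(u)\Psi\|_+^2=\|u\|^2\|\Psi\|_+^2+g\pscal{c(u)\Psi,[\Hh^0,c(u)]\Psi}.$$
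The result is $M_n^2\le C+C4^n(M_n+M_{n+1})$. So $m_n=1+M_n$ satisfies $m_n^2\le C4^nm_{n+1}$. We iterate this inequality. Since $2^{-r}\log m_{n+r}\to0$ as $r\to\infty$,
$$\log m_n\le\sum_{r\ge0}2^{-r-1}\log(C4^{n+r})=\log(C4^{n+1}).$$
This bound is independent of $N,L,g$, and it proves the first claim. Formula \eqref{comm} now follows from \eqref{commc} and \eqref{split}.
\end{proof}

\section{Proof of Theorems \ref{thm:gs} and \ref{thm:gamma}}\label{sec:static}

In this section $g=\alpha/N$.

\subsection{Preliminaries on the limit model}

We use the following known facts.
\begin{itemize}
\item[(F1)] If $P$ is a projector and $P-P^0\in\gS_2$, then $P-P^0\in\gS_1^{P^0}=\gS_1^P$, and $\tr_P=\tr_{P^0}$ on this space \cite[Lemmas 1 and 2]{HLS1}.
\item[(F2)] Norm $\gS_1^{P^0}$ by the trace norm of the diagonal blocks plus the Hilbert-Schmidt norm of the other two. For self-adjoint $Q$, the density $\varrho(x)=\tr_{\C^4}Q(x,x)$ satisfies $\|\varrho\|_\cC\le C\|Q\|_{\gS_1^{P^0}}$ \cite[Lemma 1]{HLS3}. For $f\in\cC$, we have $\Pi V_fQ\in\gS_1^{P^0}$ and $\tr_{P^0}(\Pi V_fQ)=D(f,\varrho)$ \cite[Section 2.2]{GLS}.
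\end{itemize}
For $f\in\cC$ we have $\widehat{V_f}\in L^1$, so $\Pi V_f\Pi$ is compact. Since $p\mapsto P^0(p)$ is Lipschitz,
\begin{equation}\label{V}
\|V_f\|_{L^\infty}+\big\|[\Pi V_f\Pi,P^0]\big\|_{\gS_2}\le C\|f\|_\cC .
\end{equation}
All this applies to $\nu$ as well, after truncating its Fourier transform.

\begin{lemma}\label{lem:limit}
Let $|\mu|<1$, let $X$ be self-adjoint and of finite rank, and put $\mathcal F(\gamma)=\cE^{\nu,\mu}(\gamma)+\tr(X\gamma)$.
\begin{enumerate}
\item $\mathcal F$ is convex and lower semi-continuous on $\cS$.
\item Let $h$ be bounded and self-adjoint, and let $\gamma\in\cS$. If
\begin{equation}\label{EL}
\Re\pscal{u,\gamma hu}\le0\le\Re\pscal{u,(1-\gamma)hu}
\end{equation}
for a dense set of $u$, then $\chi_{(-\infty,0)}(h)\le\gamma\le\chi_{(-\infty,0]}(h)$.
\item If $\rho_\gamma\in\cC$ and the last two bounds hold with $h=h_\gamma-\mu+X$, then $\gamma$ minimizes $\mathcal F$. Every minimizer then obeys the same bounds, and has the same density and charge as $\gamma$.
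\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $Q^{++}\ge0$ and $Q^{--}\le0$ be the diagonal blocks of $Q=\gamma-P^0$. The first term of \eqref{E} is the trace of the nonnegative operator $|D^0-\mu|^{1/2}(Q^{++}-Q^{--})|D^0-\mu|^{1/2}$. It is therefore convex and lower semi-continuous. Since $Q^2\le Q^{++}-Q^{--}$, it is finite exactly when $Q\in\gS_1^{P^0}$. The Coulomb terms equal $\frac\alpha2D(\rho_\gamma-\nu,\rho_\gamma-\nu)$ up to a constant, which is also convex and lower semi-continuous.

2. By continuity, \eqref{EL} holds for all $u$. Let $u$ be in the range of $\chi_{(0,\infty)}(h)$. The function $t\mapsto\pscal{e^{-th}u,\gamma e^{-th}u}$ is nondecreasing and tends to $0$ as $t\to+\infty$. Hence $\gamma u=0$. In the same way, using $e^{th}$, we see that $1-\gamma$ vanishes on the range of $\chi_{(-\infty,0)}(h)$.

3. Let $h_d$ be the block diagonal part of $h$ with respect to $P^0$. Both $h$ and $h_d$ are compact perturbations of $D^0-\mu$. So some interval $(-\eta,0)$ is free of both spectra, $\ker h$ has finite dimension, and $\chi_{(-\infty,0)}(h_d)-P^0$ has finite rank. By \eqref{V}, $h-h_d\in\gS_2$. Cauchy's formula then shows that $P=\chi_{(-\infty,0)}(h)$ belongs to $P^0+\gS_2$. As $\gamma-P$ has finite rank, (F1) gives $\gamma-P^0\in\gS_1^{P^0}$.

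For any $\gamma'$ of finite energy, (F1) and (F2) now give
$$\mathcal F(\gamma')-\mathcal F(\gamma)=\tr_P\big(h(\gamma'-\gamma)\big)+\frac\alpha2\|\rho_{\gamma'}-\rho_\gamma\|_\cC^2 .$$
Since $h(\gamma-P)=0$, the first term is the trace of
$$|h|^{1/2}\big((1-P)\gamma'(1-P)+P(1-\gamma')P\big)|h|^{1/2}\ge0 .$$
So $\gamma$ is a minimizer. In case of equality, $\gamma'$ has the same density and obeys the same bounds. Then $\gamma'-\gamma$ has finite rank and zero density, hence zero trace.
\end{proof}

\subsection{Collective observables}

Let $\cD_0\subset\cH_\Lambda$ consist of the $u$ for which $\widehat u$ is continuous on $\{|p|\le\Lambda\}$. Let $\cD\subset\cD_0$ consist of those with $\widehat u\in C_c^\infty(\{|p|<\Lambda\})$. For $u\in\cD_0$, define
$$u_L(x)=(2\pi)^{3/2}L^{-3}\sum_{p\in\frac{2\pi}L\Z^3,\ |p|\le\Lambda}\widehat u(p)e^{ip\cdot x}\ \in\cH_L .$$
Then $\pscal{u_L,w_L}\to\pscal{u,w}$ as $L\to\infty$, by convergence of Riemann sums. This map sends the vector $\delta_xz$ of $\cH_\Lambda$ to the vector $\delta_xz$ of $\cH_L$. If $u\in\cD$, then $u_L$ is the periodization of $u$. In that case $\|u_L\|_{L^1}\le\|u\|_{L^1}$, and $u_L\in\cU_n$ for some $n$ independent of $L$.

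For $u,w\in\cD_0$, put
$$G(u,w)=\frac1N\sum_{j=1}^Na_j^*(w_L)a_j(u_L).$$
We have $\|G(u,w)\|\le\|u_L\|\|w_L\|$. Hence $\gamma_\omega\to\gamma$ if and only if $\omega(G(u,w))\to\pscal{u,\gamma w}$ for all $u,w$ in some total subset of $\cD_0$. Moreover,
\begin{equation}\label{GG}
[G(u,w),G(u',w')]=N^{-1}\big(\pscal{u_L,w'_L}G(u',w)-\pscal{u'_L,w_L}G(u,w')\big).
\end{equation}

Fix an orthonormal basis $(u_m)$ of $\cH_\Lambda$ contained in $\cD$, and let $\cD_1$ be its algebraic span. Let $\xi_1,\xi_2,\dots$ enumerate the real coordinates of the Hermitian matrix $(\pscal{u_m,\gamma u_{m'}})$. Let $\wt\xi_r$ be the self-adjoint operators obtained on replacing $\pscal{u,\gamma w}$ by $G(u,w)$. By Lemma \ref{lem:local}, there are constants $C_r\ge1$ such that $\wt\xi_r$ is bounded by $C_r$, both for $\|\cdot\|$ and for $\|\cdot\|_+$. We view $\cS$ as a compact convex subset of $\mathcal X=\prod_r[-C_r,C_r]$.

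For a real polynomial $B$ in the $\xi_r$, let $\wt B$ be the self-adjoint operator obtained by substituting the $\wt\xi_r$ and symmetrizing each monomial. By \eqref{GG}, any other ordering differs from $\wt B$ by $O(1/N)$, in both operator norms. By Lemma \ref{lem:local} with $\kappa=\kappa_n$, and by Leibniz' rule,
\begin{equation}\label{HB}
|\pscal{\Psi,[\Hh^0,\wt B]\Psi'}|\le C_B\,\pair{\Psi,\Psi'} .
\end{equation}
In particular, as a form, $[K,\wt B]$ is $O(1/N)$ for the energy norm.

We need a standard solution of the moment problem \cite{BM}.

\begin{lemma}\label{lem:moment}
Let $\ell$ be a real linear form on the polynomials, such that $0\le\ell(\xi_r^{2n}B^2)\le C_BC_r^{2n}$ for all $B$, $r$ and $n\ge0$. Then $\ell$ is the integral against a finite positive measure on $\mathcal X$.
\end{lemma}

\begin{proof}
Iterating the Cauchy-Schwarz inequality gives
$$\ell(\xi_r^2B^2)\le\ell(B^2)^{1-2^{-n}}\,\ell(\xi_r^{2^{n+1}}B^2)^{2^{-n}},$$
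hence $\ell(\xi_r^2B^2)\le C_r^2\ell(B^2)$. For the scalar product $\ell(BB')$, the multiplications by the $\xi_r$ thus define commuting bounded self-adjoint operators. Take their joint spectral measure in the vector $1$.
\end{proof}

\subsection{The classical limit of states of finite energy}

Let $\xi$ be a finite real linear combination of the $\xi_r$. We write $\xi(\gamma)=\tr(X\gamma)$, with $X$ of finite rank, and we set
\begin{equation}\label{HX}
\Hh=\Hh^\nu-\mu\cQ+N\wt\xi,\qquad h'_\gamma=h_\gamma-\mu+X .
\end{equation}
For $u,w\in\cD_1$, let
$$J_-(u,w)=\frac1N\sum_j[\Hh,a_j^*(w_L)]\,a_j(u_L),\qquad J_+(u,w)=\frac1N\sum_ja_j(u_L)\,[\Hh,a_j^*(w_L)].$$

\begin{prop}\label{prop:cl}
Let $N,L\to\infty$, and let $\omega$ be states with $\omega(K)\le C_0$. Assume that $\omega(\wt B)$ converges for every polynomial $B$, which always holds along a subsequence. Then there is a probability measure $\m$ on $\cS$ with the following properties.
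\begin{enumerate}
\item For all $v_i,w_i\in\cD_0$, we have $\omega\big(\prod_iG(v_i,w_i)\big)\to\int\prod_i\pscal{v_i,\gamma w_i}\,d\m(\gamma)$.
\item For $\m$-almost every $\gamma$ we have $\rho_\gamma\in\cC$, and $\frac{\alpha^2}2\int\|\rho_\gamma\|_\cC^2\,d\m\le C_0$.
\item $\omega(\Phi(\nu))\to\alpha\int D(\rho_\gamma,\nu)\,d\m$.
\item Let $Y,Y'$ be products of operators $\wt\xi_r$, and let $y,y'$ be the corresponding monomials. Then
\begin{align*}
\omega\big(YJ_-(u,w)Y'\big)&\to\int yy'\,\pscal{u,\gamma h'_\gamma w}\,d\m,\\
\omega\big(YJ_+(u,w)Y'\big)&\to\int yy'\,\pscal{u,(1-\gamma)h'_\gamma w}\,d\m .
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
1. The form $\ell(B)=\lim\omega(\wt B)$ satisfies $\ell(B^2)=\lim\omega(\wt B^{\,2})$. Lemma \ref{lem:moment} gives a probability measure $\m$ on $\mathcal X$. For $u\in\cD_1$,
$$0\le\wt B\,G(u,u)\,\wt B\le\|u_L\|^2\wt B^{\,2}.$$
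Polynomials are dense in $C(\mathcal X)$, so $0\le\pscal{u,\gamma u}\le\|u\|^2$ on the support of $\m$. Hence $\m$ is carried by $\cS$. The claim holds for vectors in $\cD_1$, and it extends to $\cD_0$ by the bound on $\|G\|$. Note that it applies to
$$N^{-1}\rho(x)=\sum_\sigma G(\delta_xe_\sigma,\delta_xe_\sigma)-2\|\delta_x\|^2,$$
whose classical counterpart is $\rho_\gamma(x)$.

\smallskip
2. The numbers $\omega(\wt BK)$ are bounded, since $\wt B$ is bounded for the energy norm. Along a further subsequence they converge for all $B$, to a linear form $\ell_K(B)$. By \eqref{HB}, $\ell_K$ is real and
$$\ell_K(B^2)=\lim\omega(\wt BK\wt B)\ge0 .$$
In the same way, $\ell_K(\xi_r^{2n}B^2)\le C_BC_r^{2n}$. So $\ell_K$ is a positive measure $\mathsf k$ on $\mathcal X$, of mass at most $C_0$.

Let $\varphi\in C_c^\infty(\R^3,\R)$ and $f=-\Delta\varphi/4\pi$. Then
$$\Phi(f)=\frac\alpha N\int_{\R^3}\varphi\rho-\frac{g\cQ}{L^3}\int_{\R^3}\varphi,\qquad D(f,f)\le\frac1{4\pi}\int|\nabla\varphi|^2 .$$
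By \eqref{GD} we have $\pm g\cQ\le K$, so the term containing $\cQ$ disappears in the limit. We multiply \eqref{GD}, with $\mu=0$, by $\wt B$ on both sides and take the expectation. Using part 1, we obtain
$$\int B^2\Big(\alpha\int\varphi\rho_\gamma-\frac1{8\pi}\int|\nabla\varphi|^2\Big)\,d\m\le\int B^2\,d\mathsf k$$
for every polynomial $B$. By density, this is an inequality between measures. Let $\epsilon(\gamma)$ be the density, with respect to $\m$, of the absolutely continuous part of $\mathsf k$. For almost every $\gamma$,
$$\alpha\int\varphi\rho_\gamma-\frac1{8\pi}\int|\nabla\varphi|^2\le\epsilon(\gamma).$$
This holds simultaneously for all $\varphi$ in a countable set which is dense for the norm $\|\varphi\|_{L^1}+\|\nabla\varphi\|_{L^2}$. As $\rho_\gamma$ is bounded, it holds for all $\varphi$. Taking the supremum gives $\rho_\gamma\in\cC$ and $\frac{\alpha^2}2\|\rho_\gamma\|_\cC^2\le\epsilon(\gamma)$. Since $\int\epsilon\,d\m\le C_0$, part 2 follows.

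\smallskip
3 and 4. We use Lemma \ref{lem:local} and unfold the integral over $\T_L$, which is possible because $w_L$ is the periodization of $w$. For small $\kappa$,
\begin{align*}
J_-(u,w)={}&G\big(u,(D^0-\mu+X)w\big)\\
&+\int_{\R^3}\big(\Phi^>_\kappa(x)-\alpha W_L*\nu(x)\big)\,G\big(u,\delta_xw(x)\big)\,dx+R',
\end{align*}
where $\limsup|\omega(YR'Y')|\le C\sqrt\kappa$. The constant does not depend on $\kappa$, because $Y$, $Y'$, $a_j(u_L)$ and their adjoints are bounded in both norms.

Fix $\kappa$. By \eqref{near}, part 1 and dominated convergence, the first two terms contribute in the limit
$$\int yy'\,\Big\langle u,\gamma\big(D^0-\mu+X+\alpha\Pi(w_\kappa*\rho_\gamma-V_\nu)\big)w\Big\rangle\,d\m .$$
For $\rho_\gamma\in\cC$, the Cauchy-Schwarz inequality in Fourier space gives
$$\|w_\kappa*\rho_\gamma-V_{\rho_\gamma}\|_{L^\infty}\le C\sqrt\kappa\,\|\rho_\gamma\|_\cC .$$
By part 2, we may let $\kappa\to0$. This proves the claim for $J_-$.

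For $J_+$, we first commute $a_j(u_L)$ with $\Phi^>_\kappa(x)$, which costs $O(g)$ at fixed $\kappa$. The anticommutation relations then replace each $G(u,v)$ by $\pscal{u_L,v_L}-G(u,v)$, and the rest is unchanged. Part 3 follows from the same splitting of $\Phi$, by \eqref{split}.
\end{proof}

We have $[\Hh,G(u,w)]=J_-(u,w)-J_-(w,u)^*$. Part 4 and Leibniz' rule therefore give
\begin{equation}\label{flow}
\omega\big(Y\,i[\Hh,\wt B]\big)\to\int y\,\dot B\,d\m,\qquad \dot B(\gamma):=\sum_r\frac{\partial B}{\partial\xi_r}(\gamma)\;\xi_r\big(-i[h'_\gamma,\gamma]\big).
\end{equation}
The function $\dot B$ is real-valued.

\subsection{End of the proof of Theorem \ref{thm:gs}}

We treat the more general Hamiltonian \eqref{HX}, which is needed for Theorem \ref{thm:gamma}. Let $\omega$ be ground states of $\Hh$.

\medskip
\noindent{\bf Step 1: Energy bound.}
By \eqref{GD}, every ground state of $\Hh^0$ gives zero expectation to $\Phi(f)$ and to $\cQ$. Hence
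\begin{equation}\label{Emu}
E_{N,L}(0,\mu)=E^0_{N,L},\qquad g(\min\operatorname{spec}\Hh-E^0_{N,L})\le C .
\end{equation}
Choose $\theta\in(|\mu|,1)$ and apply \eqref{GD} with $\alpha\nu/\theta$ and $\mu/\theta$. We get
$$g(\Hh-E^0_{N,L})=K-\alpha\Phi(\nu)-\mu g\cQ+gN\wt\xi\ \ge\ (1-\theta)K-C .$$
Thus $\omega(K)\le C_0$, and Proposition \ref{prop:cl} applies along a subsequence.

\medskip
\noindent{\bf Step 2: The self-consistent equation.}
A ground state satisfies $\omega(b^*[\Hh,b])\ge0$ for every operator $b$. Take $b=a_j(u_L)\wt B$ with $u\in\cD_1$, and average over $j$. This gives
$$-\omega\big(\wt B\,J_-(u,u)^*\,\wt B\big)+\omega\big(\wt B\,G(u,u)\,[\Hh,\wt B]\big)\ge0 .$$
By \eqref{flow}, the limit of the second term is purely imaginary. Taking real parts, we find
$$\int B^2\,\Re\pscal{u,\gamma h'_\gamma u}\,d\m\le0 .$$
The choice $b=a_j^*(u_L)\wt B$ gives, in the same way,
$$\int B^2\,\Re\pscal{u,(1-\gamma)h'_\gamma u}\,d\m\ge0 .$$
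The polynomial $B$ is arbitrary, and $\cD_1$ contains a countable dense set. So \eqref{EL} holds with $h=h'_\gamma$, for almost every $\gamma$. Since $\rho_\gamma\in\cC$ almost surely, Lemma \ref{lem:limit} shows that $\m$ is carried by the minimizers of $\cE^{\nu,\mu}+\xi$.

These minimizers form a compact convex set. The limit of $\gamma_\omega$ is the barycenter of $\m$, so it is a minimizer too. For $\xi=0$ we have $\rho_\gamma=\rho_*$ almost surely, and the first limit in \eqref{limrho} follows from part 1 of Proposition \ref{prop:cl}.

\medskip
\noindent{\bf Step 3: The energy.}
Keep $\mu$ fixed and replace $(\nu,\xi)$ by $(s\nu,s\xi)$. Call $\Hh_s$ the resulting Hamiltonian, let $\omega_s$ be one of its ground states, and put
$$e_{N,L}(s)=\frac{\min\operatorname{spec}\Hh_s-E^0_{N,L}}N,\qquad e(s)=\min_\cS\big(\cE^{s\nu,\mu}+s\xi\big).$$
Both functions are finite and concave on $\R$. Both vanish at $s=0$, the first one by \eqref{Emu}. The number $\omega_s(\wt\xi-\Phi(\nu))$ is a supergradient of $e_{N,L}$ at $s$, so
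$$e_{N,L}(1)=\int_0^1\omega_s\big(\wt\xi-\Phi(\nu)\big)\,ds .$$
By Step 1 and \eqref{form}, the integrand is bounded uniformly in $s$, $N$ and $L$.

Let $s$ be a point where $e$ is differentiable. Every minimizer for $e(s)$ satisfies
$$\xi(\gamma)-\alpha D(\rho_\gamma,\nu)=e'(s).$$
By Step 2 and parts 1 and 3 of Proposition \ref{prop:cl}, the only limit point of the integrand is $e'(s)$. Dominated convergence now gives
\begin{equation}\label{limX}
\lim_{N,L\to\infty}\frac{\min\operatorname{spec}(\Hh^\nu-\mu\cQ+N\wt\xi)-E^0_{N,L}}N=\min_\cS\big(\cE^{\nu,\mu}+\xi\big).
\end{equation}
For $\xi=0$ this is \eqref{limE}.

\medskip
\noindent{\bf Step 4: The charge.}
By \cite[Theorem 1]{GLS}, the infimum of $\cE^{\nu,0}$ at fixed charge $q$ is a convex function of $q$. It is strictly convex on an interval, outside which it is affine with slope $\pm1$. Its Legendre transform $\mu\mapsto\min\cE^{\nu,\mu}$ is therefore differentiable on $(-1,1)$, with derivative $-q_*$. The quotients in \eqref{limE} are concave functions of $\mu$, they converge pointwise, and $-\omega(\cQ)/N$ is one of their supergradients. Hence $\omega(\cQ)/N\to q_*$.\qed

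\subsection{Proof of Theorem \ref{thm:gamma}}

For $\eta\in\mathcal X$, set
$$F_{N,L}(\eta)=\inf\Big\{N^{-1}\big(\omega(\Hh^\nu-\mu\cQ)-E^0_{N,L}\big):\ \omega(\wt\xi_r)=\eta_r\text{ for all }r\Big\},$$
with $\inf\emptyset=+\infty$. These functions are convex, and uniformly bounded below by \eqref{stab}. The space $\mathcal X$ is compact and metrizable, so every subsequence has a further subsequence which $\Gamma$-converges. Its limit $F$ is convex and lower semi-continuous, and $\inf(F_{N,L}+\xi)\to\min(F+\xi)$ for every continuous $\xi$, see \cite{DM}.

The continuous linear forms on $\R^{\mathbb N}$ are the finite combinations of the coordinates. For these, \eqref{limX} gives
$$\min_{\mathcal X}(F+\xi)=\min_\cS(\cE^{\nu,\mu}+\xi).$$
Extend $F$ and $\cE^{\nu,\mu}$ by $+\infty$ to $\R^{\mathbb N}$. They are proper, convex and lower semi-continuous, and they have the same Legendre transform. Hence they are equal. So the whole sequence $\Gamma$-converges to $\cE^{\nu,\mu}$, which is the statement of the theorem.\qed

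\section{Proof of Theorems \ref{thm:dyn} and \ref{thm:furry}}\label{sec:dyn}

\subsection{Proof of Theorem \ref{thm:dyn}}

We work on an interval $[0,t_0]$, negative times being similar. By Theorem \ref{thm:gamma}, $P_{\rm in}-P^0\in\gS_2$.

\medskip
\noindent{\bf Step 1: The Liouville equation.}
Let $\epsilon(t)=\omega_t\big(K-\alpha\Phi(\nu(t))\big)$. By \eqref{GD}, we have $\omega_t(K)\le2\epsilon(t)+C$ and
$$\dot\epsilon(t)=-\alpha\,\omega_t\big(\Phi(\dot\nu(t))\big)\le\omega_t(K)+C .$$
Gronwall's lemma gives $\omega_t(K)\le C_0$ on $[0,t_0]$.

The commutator of $\wt B$ with the external potential is bounded in norm. By \eqref{HB}, the functions $t\mapsto\omega_t(\wt B)$ are then uniformly Lipschitz. Along a subsequence they converge for all $t$ and all $B$. Proposition \ref{prop:cl} yields a weakly continuous family $\m_t$ of probability measures on $\cS$, with
\begin{equation}\label{mt}
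\sup_{t\le t_0}\int\|\rho_\gamma\|_\cC^2\,d\m_t<\infty .
\end{equation}
The barycenter of $\m_0$ is a projector, which is an extreme point of $\cS$. So $\m_0$ is the Dirac mass at $P_{\rm in}$.

Let $h_\gamma(t)$ be the mean-field operator associated with $\nu(t)$, and put
$$c_r(t,\gamma)=\xi_r\big(-i[h_\gamma(t),\gamma]\big)$$
if $\gamma\in\cS$ and $\rho_\gamma\in\cC$. Put $c_r=0$ elsewhere on $\R^{\mathbb N}$. This is a Borel function, and $|c_r|\le C(1+\|\rho_\gamma\|_\cC)$ by \eqref{V}. By \eqref{flow} and dominated convergence,
\begin{equation}\label{liou}
\int B\,d\m_t-\int B\,d\m_0=\int_0^t\!\!\int\sum_rc_r(s,\gamma)\frac{\partial B}{\partial\xi_r}(\gamma)\,d\m_s\,ds
\end{equation}
for every polynomial $B$. By Weierstrass' theorem, \eqref{liou} holds for every $C^1$ function of finitely many coordinates.

We use the superposition principle of Ambrosio and Trevisan \cite[Theorem 7.1]{AT}. It says the following. Let a weakly continuous family of probability measures on $\R^{\mathbb N}$ satisfy \eqref{liou} for all smooth cylindrical functions, with $\int_0^{t_0}\!\int|c_r|\,d\m_s\,ds<\infty$ for each $r$. Then $\m_t$ is the law at time $t$ of a random continuous curve, whose coordinates are absolutely continuous and solve $\dot\xi_r=c_r$ almost everywhere.

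In our case, almost every curve $\gamma(t)$ stays in $\cS$ and starts at $P_{\rm in}$. By \eqref{mt}, it satisfies $\int_0^{t_0}\|\rho_{\gamma(t)}\|_\cC^2\,dt<\infty$. It solves \eqref{td} in the weak sense.

\medskip
\noindent{\bf Step 2: Uniqueness.}
For such a curve, $h(t)=h_{\gamma(t)}(t)$ is square integrable in operator norm. It generates unitaries $U(t)$, and $\gamma(t)=U(t)P_{\rm in}U(t)^*$ is a projector. By \eqref{V}, the derivative
$$\frac d{dt}U^*P^0U=iU^*[h,P^0]U$$
is integrable in $\gS_2$. So $Q(t)=\gamma(t)-P^0$ is bounded in $\gS_2$.

For projectors, $Q^{++}-Q^{--}=Q^2$. Given two projectors $\gamma=P^0+Q$ and $\gamma'=P^0+Q'$, (F2) therefore gives
$$\|\rho_\gamma-\rho_{\gamma'}\|_\cC\le C\big(1+\|Q\|_{\gS_2}+\|Q'\|_{\gS_2}\big)\|Q-Q'\|_{\gS_2}.$$
With \eqref{V}, this shows that the right side of \eqref{td} is continuous in $t$ and Lipschitz for the $\gS_2$ norm, on bounded sets of projectors. Hence $Q\in C^1([0,t_0],\gS_2)$, and by Gronwall's lemma there is only one such curve, $P(t)$. So $\m_t$ is the Dirac mass at $P(t)$. The limit does not depend on the subsequence, and the proof is complete.\qed

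\subsection{Proof of Theorem \ref{thm:furry}}

Here $N=1$ and $\xi=0$. The estimates of Section \ref{sec:est} hold as soon as $g\le\alpha$. So does Step 1 of the proof of Theorem \ref{thm:gs}, which gives $\omega(K)\le C_0$.

Assume that $\gamma_\omega\to\gamma$, and let $h=D^0-\alpha\Pi V_\nu\Pi-\mu$. By \eqref{split}, $\Phi^>_\kappa(x)$ tends to $0$ in norm for fixed $\kappa$, since now $gN\to0$. We apply \eqref{comm}, let $g\to0$ and $L\to\infty$, and then let $\kappa\to0$. For $u\in\cD_1$ we find
$$\omega\big(J_-(u,u)\big)\to\pscal{u,\gamma hu},\qquad\omega\big(J_+(u,u)\big)\to\pscal{u,(1-\gamma)hu}.$$
The ground state inequality, with $b=a_1(u_L)$ and $b=a_1^*(u_L)$, gives \eqref{EL}. Part 2 of Lemma \ref{lem:limit} concludes the proof.\qed

\end{document}
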